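\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf e}

\title{Sharp uniqueness thresholds for second order stochastic equations in Hilbert spaces with irregular drift}
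\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular the drift must be for noise to restore well-posedness of the equation
\[
\ddot X=AX+b(X,\dot X)+(1-A)^{-\gamma/2}\dot W
\]
in a Hilbert space. Here $A$ is self-adjoint and nonpositive, $W$ is a cylindrical Wiener process, and $b$ is $\alpha$-H\"older in the position and Lipschitz in the velocity, with no structural assumption. For every $\gamma\ge0$, uniqueness in law holds if $\alpha>\gamma/(1+\gamma)$, and there is a unique strong solution if also $\alpha>2/3$. For the stochastic wave equation on a cube of any dimension, neither exponent can be lowered. Below $2/3$ we construct a drift for which the solution is unique in law but is not strong for any initial condition. This also shows that the known condition $\alpha>2/3$ for kinetic SDEs is optimal. For the one-dimensional wave equation with white noise and a drift depending only on the position, we improve the exponent $2/3$ of Masiero and Priola to $1/2$, which is again optimal.
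\end{abstract}

\tableofcontents

\section{Introduction}

Regularization by noise in Hilbert spaces has been developed mainly for parabolic equations, beginning with Da Prato and Flandoli \cite{DF}. Recently, Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS} proved strong well-posedness for general H\"older drifts and noise of spatial regularity $\gamma<3$, which covers the heat equation in dimensions $d\le7$; see also \cite{ABOS}. These results give sufficient conditions, and they use the smoothing of the semigroup. In this article we treat equations with no dissipation,
\begin{equation}\label{eq:main}
\ddot X=AX+b(X,\dot X)+(1-A)^{-\gamma/2}\dot W,\qquad (X_0,\dot X_0)=y,
\end{equation}
and we find the exact thresholds. If $\alpha$ is the H\"older exponent of $b$ in the position, then the thresholds for weak and for strong well-posedness are
\begin{equation}\label{eq:thresholds}
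\alpha_{\rm w}(\gamma)=\frac{\gamma}{1+\gamma},\qquad
\alpha_{\rm s}(\gamma)=\max\Big(\frac23,\frac{\gamma}{1+\gamma}\Big);
\end{equation}
see Theorems \ref{thm:main} and \ref{thm:counter}.

The main example is the stochastic wave equation on $[0,1]^d$, for any $d\ge 1$:
\begin{equation}\label{eq:wave}
\partial_t^2u=\Delta u+b(u,\partial_tu)+(1-\Delta)^{-\gamma/2}\dot W .
\end{equation}
Taking $A=0$ on $\R^d$ gives instead the kinetic SDE
\begin{equation}\label{eq:kinetic}
dX_t=V_t\,dt,\qquad dV_t=b(X_t,V_t)\,dt+dW_t .
\end{equation}

Let us compare this with earlier work. For \eqref{eq:kinetic}, Chaudru de Raynal \cite{CdR} proved strong well-posedness when $\alpha>2/3$, and the same exponent appears in \cite{FFPV,CHM}. Masiero and Priola \cite{MP} obtained the condition $\alpha>2/3$ for \eqref{eq:wave} with $d=1$, white noise, and a drift depending on the position. Equations with structural damping are treated in \cite{AMP,AB}. We know of no earlier example showing that $2/3$ is optimal, and of no earlier result for the undamped equation \eqref{eq:wave} with a general H\"older drift when $d\ge2$. We show that $2/3$ is optimal in general. In the setting of \cite{MP} it is not optimal, and the true threshold is $1/2$ (Theorem \ref{thm:position}). In particular, the analogue of Veretennikov's theorem \cite{Ver} fails for the wave equation with space-time white noise, although Girsanov's theorem gives weak well-posedness there for every bounded drift.

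The exponents have a simple origin. The noise moves a mode of frequency $\omega$ by $\ell=\omega^{-1-\gamma}$ in unit time, while a resonant force of size $\ell^\alpha$ moves it by $\ell^\alpha/\omega$. Equating the two gives $\alpha_{\rm w}$. Next, take two trajectories at distance $\ell$. The difference of their drifts has size $\ell^\alpha$. If it decorrelates in time $\tau$, then its time integral is of order $\ell^\alpha\tau^{1/2}$, which is to be compared with $\ell$. The noise forces $\tau\lesssim\ell^{2/3}$, which gives the exponent $2/3$. If the drift cannot see the velocity, then free transport forces $\tau\lesssim\ell$, which gives $1/2$.

As in \cite{ABGS}, pathwise uniqueness comes from L\^e's stochastic sewing lemma \cite{Le}. The input to that lemma has to be different. In \cite{ABGS} the drift is frozen and the averaging is provided by the Gaussian stochastic convolution. Here the drift can move high modes much further than the noise does, and nothing damps this motion. We therefore prove an averaging estimate for the law of the solution itself (Proposition \ref{prop:average}). We translate the solution by shifting the noise, cancel the resulting change of the drift on low modes only, and take finite differences of high order. The cancellation is a generalized coupling in the spirit of Kulik and Scheutzow \cite{KS} and of \cite{BM}. The use of finite differences goes back to Debussche and Romito \cite{DR}. With this estimate, sewing needs only two-point bounds.

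The exponent $1/2$ comes from a velocity averaging effect, as in the deterministic work of Champagnat and Jabin \cite{CJ}. The counterexample to strong existence is a cascade from infinitely small scales, like Tsirelson's example \cite{Tsi}. Choosing the drift at random follows Hess-Childs and Rowan \cite{HR}, who showed that pathwise uniqueness can fail for first order SDEs with drifts of negative regularity.

\paragraph{Convention on constants.} The letters $C$ and $c$ stand for positive constants that may differ between occurrences. They depend only on $\alpha$, $\gamma$, the operator $A$, a bound on the norm of the drift, and exponents fixed in the proof at hand.

\section{Main results}

Let $H$ be a separable Hilbert space, of finite or infinite dimension, with norm $\|\cdot\|$.

\begin{assumption}\label{ass}
There is an orthonormal basis $(e_k)$ of $H$ with $Ae_k=-\omega_k^2e_k$ and $0\le\omega_1\le\omega_2\le\dots$. With $\lambda_k=(1+\omega_k^2)^{1/2}$, the number $\gamma\ge0$ satisfies $\sum_k\lambda_k^{-2-2\gamma}<\infty$.
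\end{assumption}

This assumption is in force throughout. Put $\Lambda=(1-A)^{1/2}$ and $\|x\|_s=\|\Lambda^sx\|$, and let $H^s$ be the corresponding spaces. The phase space and the energy space are
\[
\cH=H\times H^{-1},\qquad \cV=H^1\times H .
\]
We write $h=(h^x,h^v)$ for their elements. Let $S_t$ be the group generated by $(x,v)\mapsto(v,Ax)$. It is bounded on $\cH$ and on $\cV$, uniformly in $|t|\le1$. Define $G\colon H\to\cV$ by $Gf=(0,f)$. By Assumption \ref{ass}, the stochastic convolution
\[
Z_t=\int_0^tS_{t-r}G\Lambda^{-\gamma}dW_r
\]
is a continuous $\cH$-valued process.

For $\alpha\in(0,1)$ set
\[
\varrho(h)=\|h^x\|^\alpha+\|h^v\|_{-1}.
\]
We write $b\in\cC^{\alpha,1}$ if $b\colon\cH\to H$ and there is $B<\infty$ with $\|b(y)\|\le B$ and $\|b(y)-b(y')\|\le B\varrho(y-y')$ for all $y,y'$. The least such $B$ is the norm of $b$. Drifts in $\cC^\alpha(H,H)$, as in \cite{ABGS}, are the elements of $\cC^{\alpha,1}$ that do not depend on the velocity.

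\begin{definition}
A weak solution of \eqref{eq:main} consists of an $(\cF_t)$-cylindrical Wiener process $W$ and a continuous adapted $\cH$-valued process $Y=(X,\dot X)$ such that
\[
Y_t=S_ty+\int_0^tS_{t-r}Gb(Y_r)\,dr+Z_t,\qquad t\in[0,1].
\]
It is a strong solution if $Y$ is adapted to the completed filtration of $W$.
\end{definition}

Uniqueness in law and pathwise uniqueness have their usual meaning. Reading the equation mode by mode shows that $W$ is a measurable function of $Y$. So uniqueness of the law of $Y$ implies uniqueness of the law of $(Y,W)$.

\begin{theorem}\label{thm:main}
Let $y\in\cH$ and $b\in\cC^{\alpha,1}$.
\begin{enumerate}
\item[(i)] If $\alpha>\alpha_{\rm w}(\gamma)$, then \eqref{eq:main} has a weak solution, and it is unique in law.
\item[(ii)] If $\alpha>\alpha_{\rm s}(\gamma)$, then \eqref{eq:main} has a strong solution, and pathwise uniqueness holds.
\end{enumerate}
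\end{theorem}

\begin{theorem}\label{thm:position}
Let $\gamma=0$, $\alpha>1/2$ and $\sum_k\lambda_k^{-2\alpha}<\infty$. If $b\in\cC^{\alpha,1}$ does not depend on the velocity, then for every $y\in\cH$ equation \eqref{eq:main} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] Let $\dim H\ge3$ and $\alpha<2/3$. There is $b\in\cC^{\alpha,1}$ such that, for every $y\in\cH$, equation \eqref{eq:main} has a weak solution which is unique in law, but it has no strong solution and pathwise uniqueness fails. If $\alpha<1/2$, then $b$ can be chosen independent of the velocity.
\item[(ii)] Let $\dim H=\infty$, $\sup_k(\omega_{k+1}-\omega_k)<\infty$ and $\alpha<\alpha_{\rm w}(\gamma)$. There are $y\in\cH$ and $b\in\cC^{\alpha,1}$, independent of the velocity, for which uniqueness in law fails.
\end{enumerate}
\end{theorem}

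For the Dirichlet Laplacian on $[0,1]^d$ we have $\lambda_k\asymp k^{1/d}$. The gaps $\omega_{k+1}-\omega_k$ are bounded, because the frequencies include $\pi\sqrt{n^2+d-1}$ for all $n\ge1$. This gives the following.

\begin{corollary}
Consider \eqref{eq:wave} with Dirichlet boundary conditions, where $d\ge1$, $\gamma\ge0$ and $\gamma>d/2-1$. Weak well-posedness holds for all $b\in\cC^{\alpha,1}$ and all initial data if $\alpha>\alpha_{\rm w}(\gamma)$, and it does not if $\alpha<\alpha_{\rm w}(\gamma)$. The same is true for strong well-posedness with $\alpha_{\rm s}(\gamma)$. The infima of the thresholds over admissible $\gamma$ are:
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
d&1&2&3&4&5&\ge6\\ \hline
\text{weak}&0&0&1/3&1/2&3/5&1-2/d\\ \hline
\text{strong}&2/3&2/3&2/3&2/3&2/3&1-2/d\\ \hline
\end{array}
\]
For $d=1$, $\gamma=0$ and drifts independent of the velocity, the threshold for strong well-posedness is $1/2$.
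\end{corollary}

\begin{remark}
For \eqref{eq:kinetic} with $d\ge3$, the theorems show that the threshold for strong well-posedness is $2/3$ for forces $b(x,v)$, and $1/2$ for forces $b(x)$.
\end{remark}

\begin{remark}
We do not decide the cases in which $\alpha$ equals a threshold. For drifts independent of the velocity, our results determine the strong threshold of \eqref{eq:wave} when $\gamma=0$ and when $\gamma\ge2$. For $0<\gamma<2$ they only place it between $\max(1/2,\alpha_{\rm w})$ and $2/3$.
\end{remark}

\section{Proofs}

Section \ref{s:coupling} constructs the coupling and proves weak well-posedness. Section \ref{s:average} contains the averaging estimate and completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:position} and \ref{thm:counter} are proved in Sections \ref{s:position} and \ref{s:counter}.

We write $\E^s=\E[\,\cdot\,|\cF_s]$ and $K_k(t)=\sin(\omega_kt)/\omega_k$, with $K_k(t)=t$ if $\omega_k=0$. Note that
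\begin{equation}\label{eq:K}
|K_k(t)|\le C\min(t,\lambda_k^{-1}),\qquad t\in[0,1].
\end{equation}
We use the Yamada--Watanabe theorem in the form: weak existence and pathwise uniqueness imply strong existence \cite{Ond}.

\subsection{Approximation and coupling}\label{s:coupling}

If the drift is Lipschitz on $\cH$, then \eqref{eq:main} has a unique strong solution, and it is a Markov process. The first two lemmas relate general drifts to this case.

\begin{lemma}\label{lem:lip}
Let $b\in\cC^{\alpha,1}$ have norm $B$, and let $\delta\in(0,1)$. There is a Lipschitz map $b^\delta\colon\cH\to H$ with $\|b-b^\delta\|_\infty\le CB\delta^\alpha$, whose norm in $\cC^{\alpha,1}$ is at most $CB$.
\end{lemma}

\begin{proof}
Consider the Hilbert norm $|h|_\delta^2=\delta^{2\alpha-2}\|h^x\|^2+\|h^v\|_{-1}^2$. Since $\varrho(h)\le\delta^\alpha+2|h|_\delta$, the restriction of $b$ to a maximal $\delta^\alpha$-separated set is $3B$-Lipschitz for this norm. By Kirszbraun's theorem it has a $3B$-Lipschitz extension $b^\delta$, and then $\|b-b^\delta\|_\infty\le CB\delta^\alpha$. If $\|h^x\|\le\delta$, then $|h|_\delta\le\varrho(h)$. If $\|h^x\|>\delta$, then $\delta^\alpha\le\varrho(h)$. In both cases $\|b^\delta(y+h)-b^\delta(y)\|\le CB\varrho(h)$.
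\end{proof}

\begin{lemma}\label{lem:tight}
Let $b_n$ and $b_n'$ be Lipschitz drifts converging uniformly to a bounded $b$. Let $Y^n$ and $Y'^n$ be the corresponding solutions, with the same $y$ and $W$. Then the laws of $(Y^n,Y'^n,W)$ are tight. Every limit point consists of two weak solutions with drift $b$, driven by the same noise.
\end{lemma}

\begin{proof}
The paths $t\mapsto S_{-t}(Y^n_t-Z_t)-y$ start at $0$ and are uniformly Lipschitz in $\cV$, which embeds compactly in $\cH$. This gives tightness, with $W$ viewed as the sequence of its coordinates. The equation for each mode passes to the limit because $b$ is continuous. The independence of the future increments of $W$ from the past of the triple also passes to the limit.
\end{proof}

For an adapted process $f$ on $[s,t]$ let
\[
\cE(f)=\exp\Big(\int_s^t\langle f,dW\rangle-\frac12\int_s^t\|f\|^2dr\Big).
\]
Suppose that $\|f\|_{L^2}$ is bounded and that $\|g\|_{L^2}\le a$ almost surely. Pinsker's inequality then gives
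\begin{equation}\label{eq:pinsker}
\E^s|\cE(f+g)-\cE(f)|\le a .
\end{equation}

The next lemma says that, after a change of measure, a translate of a solution is again a solution up to an error $\se$ in the high modes.

\begin{lemma}\label{lem:coupling}
Let $b,\tilde b$ be bounded drifts, with $\tilde b$ Lipschitz. Suppose that for some $B$ and some $\delta\ge0$,
\[
\|\tilde b(y+h)-b(y)\|\le B(\varrho(h)+\delta^\alpha),\qquad y,h\in\cH.
\]
Let $Y$ be a weak solution with drift $b$. Let $[s,t]\subset[0,1]$, $\eps=t-s$ and $N\ge1$, and let $f\in L^2([s,t],H)$ be deterministic. Put
\[
\zeta_r=\int_s^rS_{r-u}G\Lambda^{-\gamma}f_u\,du,\qquad a=\eps\min(\eps,N^{-1}),\qquad
R=\sup_{r\in[s,t]}\varrho(\zeta_r)+\delta^\alpha+a^{\frac{\alpha}{1-\alpha}} .
\]
There is $c_0=c_0(\alpha,B)\in(0,1)$ such that, if $\eps\le c_0N$, then there are adapted processes $\se$ and $g$ on $[s,t]$ with the following properties. First, almost surely,
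\begin{equation}\label{eq:couplingbounds}
\|\se_r^x\|\le CRa,\qquad \|\se_r^v\|_{-1}\le CR\eps/N,\qquad \|g\|_{L^2}\le CRN^\gamma\eps^{1/2}.
\end{equation}
Second, under $\cE(f+g)\,\PP$ the process $\tilde Y=Y-\zeta+\se$ is the solution on $[s,t]$ with drift $\tilde b$ started from $Y_s$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on the modes with $\lambda_k\le N$. Since $\tilde b$ is Lipschitz, the equation
\[
\se_r=\int_s^rS_{r-u}G(1-\Pi)q_u\,du,\qquad q_u=\tilde b(Y_u-\zeta_u+\se_u)-b(Y_u),
\]
has a unique solution, and it is adapted. Set $g=\Lambda^\gamma\Pi q$. Then $\tilde Y$ solves the equation with drift $\tilde b$ and noise $W-\int_s^\cdot(f+g)\,du$. So the second property follows from Girsanov's theorem.

Let $Q=\sup_u\|q_u\|$, which is finite. By \eqref{eq:K}, the bounds \eqref{eq:couplingbounds} hold with $Q$ in place of $R$. Hence
\[
Q\le B\Big(\sup_r\varrho(\zeta_r)+\delta^\alpha+(CQa)^\alpha+CQ\eps/N\Big).
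\]
The last term is absorbed if $c_0$ is small. By Young's inequality, $B(CQa)^\alpha\le Q/4+C'a^{\alpha/(1-\alpha)}$. Therefore $Q\le CR$.
\end{proof}

The following proposition contains Theorem \ref{thm:main}(i).

\begin{proposition}\label{prop:weak}
Let $\alpha>\gamma/(1+\gamma)$ and $b\in\cC^{\alpha,1}$. Let $U^{\delta,y}$ be the solution with drift $b^\delta$ started from $y$. Weak solutions with drift $b$ exist. For any weak solution $Y$ and any $s<1$, the conditional law of $(Y_{s+r})_{r\le1-s}$ given $\cF_s$ is almost surely the weak limit, as $\delta\to0$, of the law of $U^{\delta,y}$ at $y=Y_s$.
\end{proposition}

\begin{proof}
Existence follows from Lemmas \ref{lem:lip} and \ref{lem:tight}. Apply Lemma \ref{lem:coupling} on $[s,1]$ with $\tilde b=b^\delta$, $f=0$ and $N=\delta^{\alpha-1}$, for small $\delta$. Then $R\le2\delta^\alpha$, so
\[
\sup_r\|\se_r\|_{\cH}\le C\delta^\alpha,\qquad \|g\|_{L^2}\le C\delta^{\alpha-\gamma(1-\alpha)} .
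\]
Both exponents are positive. By \eqref{eq:pinsker}, for every bounded Lipschitz functional $\Phi$ on path space,
\[
\big|\E^s\Phi(Y_{s+\cdot})-\E\Phi(U^{\delta,y})|_{y=Y_s}\big|\le C_\Phi\,\delta^{\alpha-\gamma(1-\alpha)} .
\]
Weak convergence is determined by countably many such $\Phi$.
\end{proof}

\subsection{Averaging properties of the solution and proof of the main result}\label{s:average}

For $F\colon\R\to H$ let $\Delta_\eta F=F(\cdot+\eta)-F$. We need the following form of Marchaud's inequality.

\begin{lemma}\label{lem:marchaud}
Let $n\ge1$ and $\kappa,\eta_0>0$. Suppose that $F$ is bounded, that it is $\alpha$-H\"older with constant $1$, and that
\[
\|\Delta_\eta^nF\|_\infty\le M\eta\,(\eta/\eta_0)^\kappa,\qquad 0<\eta\le\eta_0 .
\]
Then $F$ is Lipschitz with constant $C(n,\kappa,\alpha)(\eta_0^{\alpha-1}+M)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density supported in $(1/2,1)$, and put
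\[
J_\eta F=F-(-1)^n\int\Delta^n_{\eta u}F\,\varphi(u)\,du .
\]
The operator $J_\eta$ is the convolution with a smooth kernel at scale $\eta$. Hence $\|(J_{\eta_0}F)'\|_\infty\le C\eta_0^{\alpha-1}$. Moreover,
\[
J_\eta F-J_{\eta/2}F=J_\eta(F-J_{\eta/2}F)-J_{\eta/2}(F-J_\eta F),
\]
so the derivative of this function is bounded by $CM(\eta/\eta_0)^\kappa$. Sum over $\eta=2^{-i}\eta_0$, $i\ge0$.
\end{proof}

The next estimate is the heart of the proof. Its constant does not depend on the Lipschitz constant of the drift.

\begin{proposition}\label{prop:average}
Let $\alpha>\alpha_{\rm s}(\gamma)$. Let $U$ be a solution whose drift is Lipschitz and has norm at most $B$ in $\cC^{\alpha,1}$. Let $\phi\colon\cH\to H$ be bounded, with $\|\phi(y+h)-\phi(y)\|\le\varrho(h)$. There are $\vartheta=\vartheta(\alpha,\gamma)<1/2$ and $C=C(\alpha,\gamma,B)$ such that
\[
\big\|\E[\phi(U_t+h)-\phi(U_t)]\big\|\le Ct^{-\vartheta}\|h\|_{\cV},\qquad t\in(0,1],\ h\in\cV .
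\]
\end{proposition}

\begin{proof}
Fix $\kappa>0$ so small that
\[
2\kappa\le\tfrac1{18},\qquad 2\kappa(1+\gamma)\le\tfrac13,\qquad \vartheta:=(\tfrac32+\kappa)(1-\alpha)<\tfrac12 ,
\]
and fix an integer $n\ge2/\kappa$. Let $L=2^j$ with $j\ge0$, and let $e$ be a unit vector in the span of $\{e_k:L\le\lambda_k<2L\}$. We shall prove that
\begin{equation}\label{eq:block}
F(z)=\E\phi(U_t+(ze,0))\quad\text{is Lipschitz with constant } CL^{(1+\gamma)(1-\alpha)}t^{-\vartheta}.
\end{equation}
This is enough. Indeed, the hypothesis on $\phi$ is invariant under translations, so we can add the dyadic blocks of $h^x$ one at a time. The block at level $L$ has norm at most $L^{-1}\|h\|_\cV$, and $(1+\gamma)(1-\alpha)<1$, so the contributions are summable. The component $h^v$ contributes at most $\|h^v\|_{-1}$.

\emph{Step 1: scales.} Put $\ell=L^{-1-\gamma}$. The condition $\alpha>\gamma/(1+\gamma)$ gives
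\begin{equation}\label{eq:ell}
L^{-1}\le\ell^{1-\alpha},\qquad \ell^\alpha L^\gamma\le1 .
\end{equation}
Let $0<\eps\le\eps_0:=c_0t$, with $c_0$ from Lemma \ref{lem:coupling}. Define
\[
m=\min(1,L\eps),\qquad \sigma=\ell\eps^{1/2}m,\qquad \eta=\sigma\eps^\kappa,\qquad D=\ell^{\alpha}\eps^{1/2}m .
\]
Note that $\eps\le m\le1$. The number $\sigma$ is the amount by which the noise spreads the position in direction $e$ during time $\eps$.

Let $\chi$ be smooth, equal to $0$ near $-1$ and to $1$ near $0$. On $[t-\eps,t]$ set
\[
x_r=\chi\Big(\frac{r-t}\eps\Big)\cos\big((r-t)\sqrt{-A}\big)e,\qquad \zeta=(x,\dot x),\qquad f=\Lambda^\gamma(\ddot x-Ax).
\]
Then $\zeta$ and $f$ are related as in Lemma \ref{lem:coupling}, and $\zeta_t=(e,0)$. Also
\[
\|\zeta^x_r\|\le C,\qquad \|\zeta^v_r\|_{-1}\le C/m,\qquad \|f\|_{L^2}\le CL^\gamma\eps^{1/2}(\eps^{-2}+L\eps^{-1})\le C/\sigma .
\]

\emph{Step 2: coupling.} Let $0\le z\le n\eta$. Apply Lemma \ref{lem:coupling} to $U$ on $[t-\eps,t]$, with $\tilde b$ equal to the drift of $U$, with $\delta=0$, with control $zf$, and with $N=L\eps^{-2\kappa}$. By \eqref{eq:ell} we have $a\le\eps m/L\le\sigma^{1-\alpha}$. Therefore
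\begin{equation}\label{eq:R}
R\le C(\sigma^\alpha+\sigma/m)\le C\ell^\alpha(\eps^{\alpha/2}m^\alpha+\eps^{1/2})\le C\ell^\alpha\eps^{\alpha/2}.
\end{equation}
We insert \eqref{eq:R} in \eqref{eq:couplingbounds}, and use \eqref{eq:ell}, $m\ge\eps$ and $\alpha>2/3$:
\begin{align*}
\|\se_t^x\|^\alpha&\le C\ell^\alpha\eps^{\alpha+\alpha^2/2}m^\alpha\le CD\eps^{2\alpha+\alpha^2/2-3/2}\le CD\eps^{1/18},\\
\|\se_t^v\|_{-1}&\le CR\eps^{1+2\kappa}\le CD\eps^{2\kappa}\big(\eps^{(1+\alpha)/2}m^{\alpha-1}+\eps/m\big)\le CD\eps^{2\kappa},\\
\eta^\alpha\|g\|_{L^2}&\le C\sigma^\alpha\eps^{(1+\alpha)/2-2\gamma\kappa}\le CD\eps^{2\alpha-1-2\gamma\kappa}.
\end{align*}
By the choice of $\kappa$, all three quantities are at most $CD\eps^{2\kappa}$.

\emph{Step 3: finite differences.} Let $\psi(y)=\phi(y+(\eta e,0))-\phi(y)$. Then $\|\psi\|_\infty\le\eta^\alpha$ and $\|\psi(y+h)-\psi(y)\|\le2\varrho(h)$. Under $\cE(zf+g)\PP$, the variable $U_t-(ze,0)+\se_t$ has the same law as $U_t$ under $\PP$. Together with \eqref{eq:pinsker} and Step 2, this gives
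\[
\Delta_\eta F(z)=\E\psi(U_t+(ze,0))=\E\big[\psi(U_t+\se_t)\,\cE(zf+g)\big]=\E\big[\psi(U_t)\,\cE(zf)\big]+O(D\eps^{2\kappa}).
\]
Since $f$ is deterministic, $\E|\partial_z^n\cE(zf)|\le C\|f\|_{L^2}^n\le C\sigma^{-n}$. We take $n$ more differences in $z$ and use $\eta^\alpha\eps^{n\kappa}\le\ell^\alpha\eps^2\le D\eps^{2\kappa}$. The result is
\[
\|\Delta_\eta^{n+1}F(0)\|\le C\eta^\alpha(\eta/\sigma)^n+CD\eps^{2\kappa}\le CD\eps^{2\kappa}=C\ell^{\alpha-1}\eta\,\eps^\kappa .
\]
By translating $\phi$, the same bound holds at every point.

As $\eps$ runs over $(0,\eps_0]$, the number $\eta$ runs over an interval $(0,\eta_0]$ with $\ell\eps_0^{3/2+\kappa}\le\eta_0\le\ell$. Also $\eps^2\le\eta/\ell\le\eta/\eta_0$. Lemma \ref{lem:marchaud} now shows that $F$ has Lipschitz constant at most $C\eta_0^{\alpha-1}\le C\ell^{\alpha-1}t^{-\vartheta}$. This is \eqref{eq:block}.
\end{proof}

Apply Proposition \ref{prop:average} to $U^{\delta,y}$ and to translates of $b$, and let $\delta\to0$ using Proposition \ref{prop:weak}. This gives the following.

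\begin{corollary}\label{cor:average}
Let $\alpha>\alpha_{\rm s}(\gamma)$ and $b\in\cC^{\alpha,1}$, and let $Y$ be a weak solution. For $s<r$ and $\cF_s$-measurable $h,h'\in\cV$,
\[
\big\|\E^s[b(Y_r+h)-b(Y_r+h')]\big\|\le C(r-s)^{-\vartheta}\|h-h'\|_\cV .
\]
\end{corollary}

We recall the stochastic sewing lemma in the form we need. The norm $\|\cdot\|_2$ is that of $L^2(\Omega,\cV)$.

\begin{proposition}[{\cite[Theorem 3.1]{Le}}]\label{prop:ssl}
Let $A_{s,t}$ be $\cF_t$-measurable $\cV$-valued random variables, defined for $s<t$ in an interval. Suppose that for some $p>1/2$, $p'>1$ and all $s<u<t$,
\[
\|A_{s,t}\|_2\le\Gamma_1(t-s)^p,\qquad \|\E^s[A_{s,t}-A_{s,u}-A_{u,t}]\|_2\le\Gamma_2(t-s)^{p'} .
\]
Then the Riemann sums of $A$ over $[s,t]$ converge in probability. Their limit has $\|\cdot\|_2$-norm at most $C\Gamma_1(t-s)^p+C\Gamma_2(t-s)^{p'}$, where $C=C(p,p')$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
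By part (i) it suffices to prove pathwise uniqueness. Let $Y,Y'$ be two solutions with the same noise, and let $P_t=S_{-t}(Y'_t-Y_t)$. Then
\[
P_t=\int_0^tS_{-r}G\big[b(Y_r+S_rP_r)-b(Y_r)\big]dr ,
\]
so $P$ is Lipschitz in $\cV$ with a deterministic constant. Suppose that $P_{t_0}=0$. Let $\Gamma<\infty$ be the supremum of $\|P_t-P_s\|_2/(t-s)^{1/2}$ over $s<t$ in $[t_0,t_0+T]\cap[0,1]$. On this interval define
\[
A_{s,t}=\E^s\int_s^tS_{-r}G\big[b(Y_r+S_rP_s)-b(Y_r)\big]dr .
\]
By Corollary \ref{cor:average}, $\|A_{s,t}\|_2\le C\Gamma(t-s)^{1-\vartheta}$. Next,
\[
\E^s[A_{s,t}-A_{s,u}-A_{u,t}]=\E^s\int_u^tS_{-r}G\,\E^u\big[b(Y_r+S_rP_s)-b(Y_r+S_rP_u)\big]dr .
\]
By the same corollary, this has norm at most $C\Gamma(t-s)^{3/2-\vartheta}$.

The remainder $P_t-P_s-A_{s,t}$ is $O(t-s)$, and its conditional expectation given $\cF_s$ is $O((t-s)^{1+\alpha})$. So the Riemann sums of $A$ converge to the increments of $P$. Since $\vartheta<1/2$, Proposition \ref{prop:ssl} applies and gives $\Gamma\le CT^{1/2-\vartheta}\Gamma$. Hence $\Gamma=0$ if $T$ is small, independently of $t_0$. Starting from $t_0=0$ and iterating, we obtain $Y=Y'$.
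\end{proof}

\subsection{Drifts depending only on the position}\label{s:position}

The gain from $2/3$ to $1/2$ comes from a one-dimensional estimate. Let $x_s=\int_0^sK_k(s-r)\,dW^k_r$ be the $k$-th mode of the position of $Z$, for $\gamma=0$.

\begin{lemma}\label{lem:hermite}
Let $\phi,\psi$ be smooth maps from $\R$ to a Hilbert space. Suppose that they have bounded derivatives and are $\alpha$-H\"older with constant $1$. For $0<s<s'\le1$,
\[
\big|\E\langle\phi'(x_s),\psi'(x_{s'})\rangle\big|\le Cs^{-\frac32(1-\alpha)}|K_k(s'-s)|^{2\alpha-2},
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Let $\sigma_s^2$ be the variance of $x_s$, and let $\rho$ be the correlation of $x_s$ and $x_{s'}$. Let $\phi_n$ and $\psi_n$ be the coefficients of $\phi(\sigma_s\,\cdot)$ and $\psi(\sigma_{s'}\,\cdot)$ in the orthonormal Hermite basis. Then
\[
\E\langle\phi'(x_s),\psi'(x_{s'})\rangle=\frac1{\sigma_s\sigma_{s'}}\sum_{n\ge1}n\rho^{n-1}\langle\phi_n,\psi_n\rangle .
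\]
We have $n|\rho|^{n-1}(1-|\rho|)\le1-|\rho|^n$. If $\xi,\xi'$ are standard Gaussian variables with correlation $|\rho|$, then
\[
2\sum_n(1-|\rho|^n)\|\phi_n\|^2=\E\|\phi(\sigma_s\xi)-\phi(\sigma_s\xi')\|^2\le C\sigma_s^{2\alpha}(1-|\rho|)^\alpha .
\]
The same holds for $\psi$. By the Cauchy--Schwarz inequality, the left-hand side in the lemma is at most
\[
C\big(\sigma_s\sigma_{s'}(1-\rho^2)\big)^{\alpha-1}=C\Big(\frac{\sigma_s}{\sigma_{s'}}\operatorname{Var}(x_{s'}|x_s)\Big)^{\alpha-1}.
\]

It remains to bound the bracket from below. We have $\sigma_s^2\asymp s\min(s,\lambda_k^{-1})^2$. The covariance matrix of $(x_s,\dot x_s)$ has determinant
\[
\frac{\omega_k^2s^2-\sin^2(\omega_ks)}{4\omega_k^4}\asymp s^2\min(s,\lambda_k^{-1})^2 ,
\]
so $\operatorname{Var}(\dot x_s|x_s)\ge cs$. Put $u=s'-s$. Then $x_{s'}$ is the sum of $\cos(\omega_ku)x_s+K_k(u)\dot x_s$ and an independent variable of variance $\sigma_u^2\ge cuK_k(u)^2$. Hence $\operatorname{Var}(x_{s'}|x_s)\ge cs'K_k(u)^2$. Finally, $\sigma_s/\sigma_{s'}\ge c(s/s')^{3/2}$. So the bracket is at least $cs^{3/2}K_k(u)^2$.
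\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Weak solutions exist by Theorem \ref{thm:main}(i), so we prove pathwise uniqueness. Let $Y,Y'$ be two solutions with the same noise, and let $P_t=S_{-t}(Y'_t-Y_t)$ as before. Put $d_k=\langle X'-X,e_k\rangle$ and $X^\theta=X+\theta(X'-X)$ for $\theta\in[0,1]$. Note that
\begin{equation}\label{eq:dk}
\sum_k\big(\lambda_kd_k(u)+\dot d_k(u)\big)^2\le C\|P_u\|_\cV^2 .
\end{equation}

Let $b^n(x)=\E\,b(\Pi_nx+\xi_n/n)$. Here $\Pi_n$ is the projection on the first $n$ modes, and $\xi_n$ is a standard Gaussian vector in its range. The maps $b^n$ are smooth, have the same bounds as $b$, and converge to $b$ pointwise. Define
\[
F_k(s)=S_{-s}G\,\partial_kb^n(X^\theta_s),\qquad N_k(u,t)=\int_u^te^{-\lambda_k(s-u)}F_k(s)\,ds .
\]
Then $F_k=\lambda_kN_k-\partial_uN_k$, $N_k(t,t)=0$ and $d_k(0)=0$. Since $d_k$ is continuously differentiable, we may integrate by parts:
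\[
\int_0^tS_{-s}G[b^n(X'_s)-b^n(X_s)]\,ds
=\int_0^1\sum_k\int_0^tN_k(u,t)\big(\lambda_kd_k(u)+\dot d_k(u)\big)\,du\,d\theta .
\]
By \eqref{eq:dk}, letting $n\to\infty$, we obtain
\begin{equation}\label{eq:gronwall}
\|P_t\|_\cV\le C\,\Gamma(t)\Big(\int_0^t\|P_u\|_\cV^2du\Big)^{1/2},
\end{equation}
where
\[
\Gamma=\liminf_{n\to\infty}\Gamma_n,\qquad \Gamma_n(t)=\int_0^1\Big(\sum_k\int_0^t\|N_k(u,t)\|_\cV^2du\Big)^{1/2}d\theta .
\]

We claim that $\Gamma\in L^2[0,1]$ almost surely. The process $X^\theta$ solves the linear equation with a bounded adapted force. By Girsanov's theorem there is a measure $\mathbb Q^\theta$ under which it solves the equation with $b=0$, and $\|d\PP/d\mathbb Q^\theta\|_{L^2(\mathbb Q^\theta)}\le C$. Under $\mathbb Q^\theta$ the modes are independent. Condition on all modes except the $k$-th and apply Lemma \ref{lem:hermite}. Since $\alpha>1/2$, we get
\[
\E_{\mathbb Q^\theta}\int_0^t\|N_k(u,t)\|_\cV^2du
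\le\frac C{\lambda_k}\int_0^1s^{-\frac32(1-\alpha)}ds\int_0^1e^{-\lambda_kr}|K_k(r)|^{2\alpha-2}dr\le C\lambda_k^{-2\alpha}.
\]
These bounds are summable in $k$. The inequalities of Minkowski and Cauchy--Schwarz give $\E\|\Gamma_n\|_{L^2[0,1]}\le C$, and Fatou's lemma proves the claim. Now \eqref{eq:gronwall} and Gronwall's lemma give $P=0$.
\end{proof}

\subsection{Counterexamples}\label{s:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
The drift will depend on three modes and act only on them. We label these modes $0,1,2$ and write $(x_i,v_i)$ for their coordinates. Since $\Lambda^\gamma b$ is then bounded, Girsanov's theorem gives weak existence and uniqueness in law. Until the last paragraph of the proof we consider only this six-dimensional system.

Mode $0$ has no drift and serves as a clock. It opens a sequence of time windows, with finer scales coming first. In each window one of the modes $1,2$ exerts a rapidly oscillating force on the other, and in the next window they exchange roles.

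Choose $\beta\in(2/3,1]$ such that
\[
1-\beta\le\alpha<1-\beta/2 .
\]
If $\alpha<1/2$, take $\beta=1$. If $1/2\le\alpha<2/3$, take $\beta$ close to $2/3$. Fix $\nu<1/2$ with $\beta(1+\nu)>1$, and $M\ge2$ with $M(1-\alpha-\beta/2)>3/2$. Put
\[
t_j=4^{-j},\qquad \ell_j=t_j^M,\qquad \tau_j=\ell_j^\beta .
\]
Let $i(j)\in\{1,2\}$ have the same parity as $j$. Throughout, $j\ge j_0$, where $j_0$ is large.

\emph{Step 1: a random drift.} Take smooth functions $\chi_0,\chi$ with values in $[0,1]$. Let $\chi_0$ be supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\chi$ be supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Write $\ell=\ell_j$, $\tau=\tau_j$, $i=i(j)$ and $w=v_i/\max(v_0,\frac12)$. Define
\[
\psi^j_{npq}=\chi_0\Big(\frac{x_0}\tau-n\Big)\,\chi\Big(\frac{\tau w}\ell-p\Big)\,
\chi\Big(\frac{x_i}\ell-p\Big(\frac{x_0}\tau-n\Big)-q\Big).
\]
The indices are integers with $|p|\le\tau/\ell+1$ and $[n\tau-\frac\tau2,n\tau+\frac\tau2]\subset[t_j,2t_j]$. If $\beta=1$, we keep only $p=0$ and omit the middle factor, so that $\psi^j_{npq}$ does not depend on the velocity.

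Let $\xi^j_{npq}$ be independent and uniform on $[-1,1]$. Let $b=\sum_{j\ge j_0}b_j$, where $b_j$ acts on mode $i(j-1)$ and has the value
\[
\ell_j^\alpha\sum_{n,p,q}\xi^j_{npq}\psi^j_{npq}.
\]
At most $36$ terms are nonzero at any point. So $b_j$ is bounded by $C\ell_j^\alpha$. Its Lipschitz constant is at most $C\ell_j^{\alpha-1}$ in $x$, and at most $C\ell_j^{\alpha+\beta-1}\le C$ in $v$. The supports of different $b_j$ are disjoint. Hence $b\in\cC^{\alpha,1}$ for every $\xi$, and $|b|\le1$ if $j_0$ is large.

For $J\ge j_0$ let $Y^J$ be the solution with the Lipschitz drift $\sum_{j=j_0}^Jb_j$. We shall compare $Y^J$ and $Y^{J-1}$, for $J>j_0$.

\emph{Step 2: geometry of the trajectories.} Take $T\le1/2$ small. Let $O$ be the open set of initial data with $x_0\in(-T/4,-T/8)$ and $|v_0-1|,|x_1|,|x_2|,|v_1|,|v_2|<T$. Let $\Omega_0$ be the event that the three Brownian motions have $\nu$-H\"older constant at most $1$ on $[0,T]$. Then $\PP(\Omega_0)>0$.

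In Steps 2 and 3 we fix an initial datum in $O$ and a noise path in $\Omega_0$, so that only $\xi$ is random. If $T$ is small, then on $[0,T]$ every $Y^J$ satisfies $|v_0-1|\le\frac14$ and $|v_1|,|v_2|\le\frac12$, and its velocities have $\nu$-H\"older constant at most $2$. We may also assume that $K_i(u)\ge u/2$ for $u\le T$.

The clock $x_0$ is the same for all $Y^J$. It is increasing and crosses $[0,2t_{j_0}]$. Call $I_j=\{s:x_0(s)\in[t_j,2t_j]\}$ the $j$-th window. Call $\{s:|x_0(s)-n\tau_j|\le\tau_j/2\}$ its $n$-th cell, and let $s_n$ be the time at which $x_0=n\tau_j$. The number of cells in $I_j$ is comparable to $t_j/\tau_j$.

Along a trajectory we have $dx_i/dx_0=w$ and $|w|\le1$. If $\beta<1$, then $\tau w/\ell$ varies over one cell by at most $C\ell^{\beta(1+\nu)-1}\le1$. This has two consequences, which also hold for $\beta=1$ with $p=0$.
\begin{enumerate}
\item[(a)] For every cell $n$ there are $p,q$ such that $\psi^j_{npq}=\chi_0(x_0/\tau-n)$ along the trajectory. Indeed, take the integers nearest to $\tau w(s_n)/\ell$ and to $x_i(s_n)/\ell$.
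\item[(b)] If $\psi^j_{npq}$ is nonzero somewhere along the trajectory, then $|x_i(s_n)-q\ell|\le7\ell$.
\end{enumerate}
Call a cell of $I_j$ \emph{separated} if the coordinates $x_{i(j)}(s_n)$ of $Y^J$ and $Y^{J-1}$ differ by more than $14\ell_j$. By (b), in a separated cell no function $\psi^j_{npq}$ is met by both trajectories. By convention, all cells of $I_J$ are separated. Let $E_j$ be the event that at least half of the cells of $I_j$ are separated.

\emph{Step 3: separation passes to the next window.} Let $j_0<j\le J$, and condition on $(\xi^{j'})_{j'>j}$. This determines mode $i(j)$ of both solutions up to the end of $I_j$, because $b_j$ does not act on that mode. In particular it determines $E_j$ and the values of $\psi^j_{npq}$ along both trajectories.

Let $t\in I_{j-1}$. The drift $b_{j-1}$ does not act on mode $i(j-1)$. So the difference of the coordinates $x_{i(j-1)}(t)$ of the two solutions is a known number plus $\ell_j^\alpha\sum c_{npq}\xi^j_{npq}$, where
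\[
c_{npq}=\int_{I_j}K_{i(j-1)}(t-s)\big[\psi^j_{npq}(Y^J_s)-\mathbf 1_{j<J}\,\psi^j_{npq}(Y^{J-1}_s)\big]ds .
\]
Here $t-s\ge t_j$. By (a) and (b), every separated cell provides a coefficient of size at least $c\,\tau_jt_j$. So $\sum c_{npq}^2\ge c\,\tau_jt_j^3$ on $E_j$.

For independent uniform variables, the density of $\sum_ac_a\xi_a$ is at most $C(\sum_ac_a^2)^{-1/2}$, by \cite{Hen}. Hence, on $E_j$, each cell of $I_{j-1}$ fails to be separated with conditional probability at most
\[
\epsilon_j=\frac{C\ell_{j-1}}{\ell_j^\alpha\,\tau_j^{1/2}t_j^{3/2}}=C4^M\,t_j^{M(1-\alpha-\beta/2)-3/2}.
\]
By Markov's inequality, $E_j\setminus E_{j-1}$ has probability at most $2\epsilon_j$. The sequence $\epsilon_j$ is summable, and $E_J$ always holds. So, for large $j_0$, the event $E_{j_0}$ has probability at least $1/2$ for every $J$.

\emph{Step 4: conclusion.} Let $\pi_J(\xi,y)$ be the probability, with respect to the noise, that
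\[
\sup_{t\le T}|Y^J_t-Y^{J-1}_t|\ge\ell_{j_0}.
\]
Step 3 gives $\E_\xi\,\pi_J(\xi,y)\ge\PP(\Omega_0)/2$ for all $y\in O$ and all $J>j_0$. By Fatou's lemma and Fubini's theorem, there is a $\xi$ such that $\limsup_J\pi_J(\xi,y)>0$ for all $y$ in a set $O'$ of positive Lebesgue measure. Fix this $\xi$.

For $y\in O'$, Lemma \ref{lem:tight} produces two solutions with the same noise that differ on $[0,T]$ with positive probability. The law of $(Y,W)$ is unique. So if one solution on $[0,T]$ were a function of $W$, then every solution would be the same function of $W$. Hence there is no strong solution on $[0,T]$ from any $y\in O'$.

Finally, suppose that \eqref{eq:main} has a strong solution on $[0,1]$ for some initial datum in $\cH$. By Girsanov's theorem, the law of its six distinguished coordinates at time $1/2$ is equivalent to Lebesgue measure. Fix the noise up to time $1/2$, and the noise of all other modes. We then obtain strong solutions of the six-dimensional system on $[0,1/2]$ from almost every starting point. This contradicts the previous paragraph. By the Yamada--Watanabe theorem, pathwise uniqueness fails as well.
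\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Since $\alpha<\gamma/(1+\gamma)$, we can choose $p$ and then $\eps\in(0,1/2)$ such that
\[
\frac1{1-\alpha}<p<1+\gamma,\qquad 3\eps<1+\gamma-p,\qquad 2\eps<p(1-\alpha)-1 .
\]
The gaps are bounded. So for every large $j$ there are two different basis vectors $a_j,a'_j$ whose frequencies $\mu_j,\mu'_j$ lie in $[4^j,4^j+C]$. Put $\ell_j=\mu_j^{-p}$ and $\delta_j=\mu_j^{-\eps}$. Then
\begin{equation}\label{eq:elldelta}
\ell_j\le\ell_j^\alpha\mu_j^{-1}\delta_j^2 .
\end{equation}

Let $\theta(z)=\max(-2,\min(z,2))$. Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For large $j_0$ define
\[
b=\sum_{j\ge j_0}b_j,\qquad
b_j(x)=\ell_j^\alpha\,\theta\Big(\frac{\langle x,a'_j\rangle}{\ell_j}\Big)\,\chi\Big(\frac{\langle x,a_{j+1}\rangle}{\ell_{j+1}}\Big)a_j,\qquad
y=\Big(\sum_{j\ge j_0}\ell_ja'_j,\,0\Big).
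\]
Thus the free mode $a_j'$ supplies a nearly resonant force on the mode $a_j$, and this force is switched on when the mode $a_{j+1}$ is excited. The drift belongs to $\cC^{\alpha,1}$, because
\[
\|b(x)-b(x')\|^2\le C\sum_j\ell_j^{2\alpha}\min(1,\|x-x'\|/\ell_j)^2\le C\|x-x'\|^{2\alpha}.
\]

Consider two sequences of Lipschitz drifts converging uniformly to $b$:
\[
b^J=\sum_{j_0\le j<J}b_j,\qquad \hat b^J=b^J+\ell_J^\alpha\,\theta\big(\langle x,a'_J\rangle/\ell_J\big)a_J .
\]
By Doob's inequality, the suprema over $[0,1]$ of $|\langle Z^x,a_j\rangle|$ and $|\langle Z^x,a_j'\rangle|$ have expectation at most $C\mu_j^{-1-\gamma}$. So, if $j_0$ is large, then with probability at least $3/4$ these suprema are at most $\ell_j\delta_j^2$ for all $j\ge j_0$. We work on this event and write $x_j=\langle X,a_j\rangle$.

With the drift $b^J$, downward induction from $j=J$ shows that no force acts on any mode. In particular,
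\begin{equation}\label{eq:quiet}
\sup_{t\le1}|x_{j_0}(t)|\le\ell_{j_0}.
\end{equation}

Now take the drift $\hat b^J$. Put $g_J=1$, and $g_j=\chi(x_{j+1}/\ell_{j+1})$ for $j<J$. Let $T_j=\sum_{i=j}^J\delta_i$. Then $T_{j-1}\le C\delta_j$, and $T_{j_0-1}\le1$ if $j_0$ is large. We have
\[
\langle X_s,a'_j\rangle/\ell_j=\cos(\mu_js)+O(s+\delta_j^2).
\]
So, by \eqref{eq:elldelta}, for $t\le T_{j-1}$,
\begin{equation}\label{eq:resonance}
x_j(t)=\ell_j^\alpha\mu_j^{-1}\big[P_j(t)\sin(\mu_jt)-Q_j(t)\cos(\mu_jt)+O(\delta_j^2)\big],
\end{equation}
where
\[
P_j(t)=\int_0^t\cos^2(\mu_js)\,g_j(s)\,ds,\qquad Q_j(t)=\int_0^t\sin(\mu_js)\cos(\mu_js)\,g_j(s)\,ds .
\]

We claim that $P_j(T_j)\ge\delta_j/8$ for $j_0\le j\le J$. This is clear for $j=J$, since $\mu_J\delta_J$ is large. Suppose it holds for some $j$. The function $P_j$ is nondecreasing. Over one period $2\pi/\mu_j$, both $P_j$ and $Q_j$ vary by $O(\delta_j^2)$. Hence \eqref{eq:resonance} and \eqref{eq:elldelta} show that $|x_j|\ge2\ell_j$ on $[T_j,T_{j-1}]$, except on a fraction $O(\delta_j)$ of this interval. If $j>j_0$, then $g_{j-1}=1$ outside the exceptional set. Therefore
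\[
P_{j-1}(T_{j-1})\ge\int_{T_j}^{T_{j-1}}\cos^2(\mu_{j-1}s)\,ds-C\delta_j\delta_{j-1}\ge\delta_{j-1}/8 .
\]
This proves the claim. The same argument at $j=j_0$ gives
\begin{equation}\label{eq:excited}
\sup_{t\le1}|x_{j_0}(t)|\ge2\ell_{j_0}.
\end{equation}

The conditions \eqref{eq:quiet} and \eqref{eq:excited} define disjoint closed sets of paths. By Lemma \ref{lem:tight}, the equation with drift $b$ has a solution satisfying \eqref{eq:quiet} with probability at least $3/4$. It also has a solution satisfying \eqref{eq:excited} with probability at least $3/4$. Their laws are different.
\end{proof}

\end{document}
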